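\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Leb}{Leb}

\title[Skew products with topological Collet--Eckmann fibers]{The non-uniform expansion problem for skew products with topological Collet--Eckmann fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Viana proved that a quadratic map with a strictly preperiodic critical point has a positive Lyapunov exponent under weak forcing by an expanding circle map. We study this problem for a real-analytic map of the interval or the circle, or a rational map of the sphere, with any number of critical points. We show that exponential shrinking of components, a form of the topological Collet--Eckmann condition, is sufficient when the base degree is large. No growth or recurrence condition is placed on any critical orbit. For every small coupling the skew product is non-uniformly expanding, and almost every orbit is described by one of finitely many absolutely continuous invariant measures. We end with the question of fibers of higher dimension.
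\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
In dimension one, non-uniform expansion is fragile: a chaotic quadratic map is a limit of maps with an attracting cycle. Viana \cite{Via} discovered that weak forcing by an expanding map can remove this fragility. He considered the skew product
\begin{equation}\label{viana}
(\theta,x)\mapsto (d\theta,\ a-x^2+\alpha\sin 2\pi\theta),\qquad \theta\in\T=\R/\Z,
\end{equation}
where $d\ge16$, $1<a<2$, and the critical point of $a-x^2$ is strictly preperiodic. He proved that for \emph{every} small $\alpha>0$ there are two positive Lyapunov exponents almost everywhere.

The condition on the fiber map is very restrictive, and it is natural to ask which one-dimensional maps can take its place. The obvious candidates are the \emph{topological Collet--Eckmann} (TCE) maps. Among topologically exact smooth interval maps with non-flat critical points, these are the maps with an exponentially mixing absolutely continuous invariant probability measure (acip) \cite{RL}. When there are several critical points, a TCE map need not satisfy the Collet--Eckmann condition \cite[\S6]{PRS}. One critical orbit may hit another critical point, or come extremely close to it. So one cannot control a perturbed orbit by binding it to an expanding critical orbit.

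In this paper we solve the problem for analytic TCE maps, real or complex, over a base of large degree. The fiber $N$ and the fiber map $g$ are of one of two kinds.
\begin{itemize}
\item[(R)] $N$ is a compact interval or the circle $\R/\Z$, and $g:N\to\operatorname{int}N$ is real-analytic.
\item[(C)] $N=\Ch$ with the spherical metric, and $g$ is a rational map.
\end{itemize}
We say that $g$ has \emph{exponential shrinking with rate} $\lambda>1$ if there are $C_0,\delta_0>0$ such that for every connected set $W\subset N$ and every $n\ge0$,
\begin{equation}\label{ES}
\diam g^n(W)\le\delta_0\quad\Longrightarrow\quad \diam W\le C_0\lambda^{-n}.
\end{equation}

A \emph{coupling} is a family of maps $\Phi_{\alpha,\theta}$, defined on a fixed complex neighborhood of $N$ for small $\alpha\ge0$ and $\theta\in\T$. We require that $\Phi_{\alpha,\theta}(y)$ is smooth in $(\alpha,\theta,y)$, holomorphic in $y$, real for real $y$ in case (R), and that $\Phi_{0,\theta}=\mathrm{id}$. Put $v(\theta,y)=\partial_\alpha\Phi_{\alpha,\theta}(y)|_{\alpha=0}$. The coupling is \emph{non-degenerate} if
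\begin{equation}\label{ND}
|\partial_\theta v|+|\partial_\theta^2v|>0\quad\text{on }\T\times N.
\end{equation}
In case (R), an example is $y+\alpha\varphi(\theta)$ with $\varphi$ a Morse function. In case (C), an example is the family of rotations
\begin{equation}\label{rot}
\Phi_{\alpha,\theta}(y)=\frac{y+\alpha e^{2\pi i\theta}}{1-\alpha e^{-2\pi i\theta}y}.
\end{equation}
For an integer $d$ and small $\alpha$ we study the self-map of $\T\times N$ given by
\[
F(\theta,x)=(d\theta,f_\theta(x)),\qquad f_\theta=\Phi_{\alpha,\theta}\circ g .
\]
We write $F^n(\theta,x)=(d^n\theta,f^n_\theta(x))$, and $\Crit$ for the set of critical points of $g$ in $N$. If this set is empty, we put $\dist(\cdot,\Crit)=1$.

\subsection{Main results}
Our main result is the following.

\begin{theorem}\label{main}
Let $g$ be as in \textup{(R)} or \textup{(C)}, with exponential shrinking with rate $\lambda$, and let $\Phi$ be a non-degenerate coupling. There is $d_0$ such that for every $d\ge d_0$ and every $0<\chi<\log\lambda$, the following hold for all sufficiently small $\alpha>0$.
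\begin{enumerate}
\item For Lebesgue almost every $(\theta,x)$,
\[
\liminf_{n\to\infty}\frac1n\log|(f_\theta^n)'(x)|\ge\chi .
\]
\item Lebesgue almost every point is in the basin of one of finitely many ergodic acips of $F$. All Lyapunov exponents of these measures are positive.
\end{enumerate}
\end{theorem}

For rational maps this gives the next statement.

\begin{theorem}\label{complex}
Let $g$ be a TCE rational map with Julia set $\Ch$, and let $\Phi$ be as in \eqref{rot}. Then the conclusions of Theorem \ref{main} hold for some $\lambda>1$. If $g$ is a Latt\`es map, then as $\alpha\to0$ the almost everywhere fiber exponents tend to $\frac12\log\deg g$.
\end{theorem}

Such maps $g$ form a set of positive measure in every degree \cite{Asp}. Here are the consequences for interval maps.

\begin{theorem}\label{real}
The conclusions of Theorem \ref{main} hold, for some $\lambda>1$, in the following cases.
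\begin{enumerate}
\item $N$ is an interval, $g$ is as in \textup{(R)}, and $\Phi$ is non-degenerate. Some iterate of $g$ maps $N$ onto an interval on which $g$ is topologically exact and has an exponentially mixing acip.
\item $F$ is the map \eqref{viana} and $a\in(1,2)$ is any Collet--Eckmann parameter. Here $N$ is a suitable interval, and one can take $d_0=16$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} rests on two intermediate results. The first is a deterministic estimate for orbits which avoid a very small neighborhood of $\Crit$.

\begin{theorem}[Expansion away from the critical set]\label{expansion}
Assume \eqref{ES}. There are $c,K>0$ such that for every $0<\varepsilon<1/2$ and all small $\alpha$ the following holds. If $n\le c\log(1/\alpha)$ and $\dist(f^l_\theta(x),\Crit)\ge\alpha^\varepsilon$ for $0\le l<n$, then
\[
|(f^n_\theta)'(x)|\ge\alpha^{K\varepsilon}\lambda^n .
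\]
\end{theorem}

The second says that after a logarithmic time, the forcing has spread every orbit to a scale much larger than $\alpha$.

\begin{theorem}[Non-concentration]\label{spread}
Under the assumptions of Theorem \ref{main}, let $d\ge d_0$ and $0<\varepsilon<1$. For all small $\alpha$, all $x,y\in N$ and all $n\ge 2\log(1/\alpha)/\log\lambda$,
\[
\Leb\{\theta:\dist(f^n_\theta(x),y)\le\alpha^\varepsilon\}\le e^{-\sqrt{\log(1/\alpha)}} .
\]
\end{theorem}

\subsection{Previous results}
For Viana's maps, Alves \cite{Alv} constructed an acip, and Alves--Viana \cite{AV} proved that it is unique. Later work relaxed the assumptions on the base and on the coupling. Buzzi--Sester--Tsujii \cite{BST} allowed every $d\ge2$, and Huang--Shen \cite{HS} allowed every non-constant analytic coupling function. Schnellmann \cite{Sch}, Gao--Shen \cite{GS} and Gao \cite{Gao} used iterates of quadratic maps as the base. Horita--Muniz--Sester \cite{HMS} considered a degenerate critical point in the fiber.

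As far as we know, in all these works the fiber map is real and its critical orbit is non-recurrent. Gao--Shen \cite{GS} ask whether a positive measure set of quadratic maps can be used, both in the base and in the fiber. We keep the base linear and treat the fiber.

Shen \cite{She} studied independent random perturbations of interval maps with recurrent critical points. He assumes $\sum_n|(g^n)'(w)|^{-1}<\infty$ at every critical value $w$, and uses this in a binding argument. Condition \eqref{ES} does not imply this summability, nor does it follow from it.

Viana's theorem also covers $C^3$ perturbations that are not skew products. We do not treat these, and we do not prove uniqueness of the acip.

\subsection{On the method of proof}
From \cite{Via} we take the admissible curves, their non-flatness, and the idea of separating curves that come from different inverse branches of the base. The passage from exponents to measures is the theorem of Alves--Bonatti--Viana \cite{ABV}.

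The new part is what replaces binding. Condition \eqref{ES} passes directly to perturbed orbits only for a time $c\log(1/\alpha)$ with $c$ small. We need a time $C\log(1/\alpha)$ with $C$ large, and in that time an orbit may pass several times within distance $\alpha$ of $\Crit$. We do not analyze these passages. Instead we apply Hadamard's three circles theorem a bounded number of times. It shows that if a disc stays small along the whole orbit, then so does a disc larger by a factor $\alpha^{-\eta}$.

This extra room is used twice. First, if all discs of radius $\alpha$ along a perturbed orbit stayed small, then the larger discs would absorb the perturbation, and we would contradict \eqref{ES}. Second, the room bounds the number of zeros of the long composition, so an estimate of Cartan type \cite{Lev} describes the set of points that land near a given target. We then count the inverse branches of the base that can lead into this set.

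\subsection{Organization of the paper}
Section 2 contains two consequences of \eqref{ES} and the properties of admissible curves. Theorem \ref{expansion} is proved in Section 3, and Theorem \ref{spread} in Section 4. Theorems \ref{main}, \ref{complex} and \ref{real} are deduced in Section 5. Section 6 is about fibers of higher dimension.

\section{Preliminaries}

\subsection{Notation}
Discs $B(x,r)$ are taken in $\C$, $\C/\Z$ or $\Ch$. In particular they are complex discs also in case (R). Fix $L\ge\max(2,\lambda)$ which bounds $|g'|$ and $|f_\theta'|$ on a complex neighborhood of $N$ for all small $\alpha$. Put
\[
\beta=\frac{\log\lambda}{\log L}\le1,\qquad h=\log\frac1\alpha,\qquad
n_0=\Big\lfloor\frac{h}{4\log L}\Big\rfloor,\qquad m=\Big\lceil\frac{2h}{\log\lambda}\Big\rceil .
\]
Constants $C,c>0$ may change from line to line. They do not depend on $\alpha$ or on the orbit. We always assume that $\alpha$ is small in terms of the constants already chosen.

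We apply complex analysis only on discs whose radius is at most a positive power of $\alpha$. On $\Ch$ we rotate such a disc to the origin and use the usual coordinate, scaled to be isometric at $0$. On a disc of radius $r$ this changes distances by a factor $1+O(r^2)$, which all our estimates can absorb.

Given any sequence $(\theta_l)$ in $\T$, we write $f_l=f_{\theta_l}$ and $f_{j,l}=f_{l-1}\circ\dots\circ f_j$. An \emph{orbit} is a sequence $x_l=f_{0,l}(x_0)$ with $x_0\in N$. The maps $f_l$ are $C\alpha$-close to $g$ in the $C^1$ sense, and $|f_l'|=(1+O(\alpha))|g'|$. Hence for $x\in N$ and $n\le n_0$,
\begin{equation}\label{shadow}
\dist(f_{j,j+n}(x),g^n(x))\le C\alpha L^n\le\alpha^{2/3}.
\end{equation}

\subsection{Consequences of exponential shrinking}
The first lemma is well known.

\begin{lemma}\label{holder}
If $W\subset N$ is connected and $t=\diam g^n(W)\le\delta_0$, then $\diam W\le C\lambda^{-n}t^\beta$.
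\end{lemma}

\begin{proof}
For every $p\ge0$ with $L^pt\le\delta_0$ we have $\diam g^{n+p}(W)\le\delta_0$, so $\diam W\le C_0\lambda^{-n}L^{-p\beta}$. Take $p$ as large as possible.
\end{proof}

\begin{lemma}\label{nocollapse}
Let $0<\tau<\beta/4$. If $W\subset N$ is connected and $\diam W\ge\alpha^\tau$, then $\diam f_{j,l}(W)\ge\alpha^{2\tau/\beta}$ for all $l\ge j$.
\end{lemma}

\begin{proof}
Suppose not. Write $l-j=qn_0+n$ with $0\le n<n_0$, and put $W_p=f_{j,j+pn_0}(W)$. By \eqref{shadow}, $\diam g^n(W_q)\le3\alpha^{2\tau/\beta}$. So Lemma \ref{holder} gives $\diam W_q\le C\alpha^{2\tau}<\alpha^\tau$.

If $\diam W_{p+1}<\alpha^\tau$, then $\diam g^{n_0}(W_p)\le\delta_0$ by \eqref{shadow}. Therefore
\[
\diam W_p\le C_0\lambda^{-n_0}\le C\alpha^{\beta/4}<\alpha^\tau .
\]
By downward induction $\diam W_0<\alpha^\tau$, a contradiction.
\end{proof}

\subsection{Admissible curves}
The constant $A$ below will be fixed in Lemma \ref{curves}.

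\begin{definition}
A $C^2$ curve $X:[0,1]\to N$ is \emph{admissible} if $|X'|\le A\alpha$ and $|X''|\le A\alpha$, where $X''$ is the covariant derivative of $X'$. For a digit $k\in\{0,\dots,d-1\}$, the \emph{child} $X_k$ is the curve
\[
X_k(t)=f_\theta(X(\theta)),\qquad \theta=(t+k)/d .
\]
\end{definition}

Thus $F$ maps the graph of $X$ onto the union of the graphs of its children.

\begin{lemma}\label{curves}
There is $d_0\ge\max(3,2\max_N|g'|)$ such that for each $d\ge d_0$ there are $A,\omega>0$ with the following properties. For small $\alpha$ and every admissible curve $X$:
\begin{enumerate}
\item[(a)] every child of $X$ is admissible;
\item[(b)] $\Leb\{t:\dist(X_k(t),z)\le s\}\le C(s/\alpha)^{1/2}$ for all $k$, all $z\in N$ and all $s>0$;
\item[(c)] there are digits $k\ne k'$ with $\dist(X_k(t),X_{k'}(t))\ge\omega\alpha$ for all $t\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
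Let $y=g(X(0))$ and $\theta=(t+k)/d$. In charts centered at $X(0)$ and $y$,
\begin{equation}\label{child}
\begin{aligned}
X_k(t)&=g(X(\theta))+\alpha v(\theta,y)+O(\alpha^2),\\
d\,X_k'(t)&=g'(X(\theta))X'(\theta)+\alpha\,\partial_\theta v(\theta,y)+O(\alpha^2),\\
d^2X_k''(t)&=g'(X(\theta))X''(\theta)+\alpha\,\partial^2_\theta v(\theta,y)+O(\alpha^2).
\end{aligned}
\end{equation}
Let $\Gamma=\max_N|g'|$, let $V$ bound $|\partial_\theta v|$ and $|\partial_\theta^2v|$, and put $A=2V/d$. Then (a) holds if $d>2\Gamma$.

By \eqref{ND} and compactness there is $\omega>0$ with two properties. First, $\max(|\partial_\theta v|,|\partial^2_\theta v|)\ge5\omega$ on $\T\times N$. Second, for each $y$ the set $v(\T,y)$ has diameter at least $5\omega$. Take $d_0$ so large that $\Gamma A\le\omega$, and that $v$, $\partial_\theta v$, $\partial_\theta^2v$ vary by at most $\omega$ on every $\theta$-interval of length $1/d$.

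For each $k$, \eqref{child} then gives $p\in\{1,2\}$ and a fixed direction in which the component of $X_k^{(p)}$ is at least $\omega\alpha/d^2$ on all of $[0,1]$. This implies (b).

For (c), choose two points where the values of $v(\cdot,y)$ differ by at least $5\omega$. Take $k,k'$ such that $[k/d,(k+1)/d]$ and $[k'/d,(k'+1)/d]$ contain these points. The first line of \eqref{child} gives a distance at least $(5\omega-2\omega-\Gamma A)\alpha-O(\alpha^2)\ge\omega\alpha$.
\end{proof}

The number $d_0$ enters the rest of the paper only through this lemma.

Write $\theta=0.k_0k_1k_2\ldots$ in base $d$, and $\theta_l=0.k_lk_{l+1}\ldots$. Under Lebesgue measure the digits are independent and uniform. If $X$ is admissible and $x_l=f^l_\theta(X(\theta))$, then
\begin{equation}\label{desc}
x_l=X_{k_0\dots k_{l-1}}(\theta_l),
\end{equation}
where $X_{k_0\dots k_{l-1}}$ is the admissible curve obtained by taking children successively.

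\section{Expansion away from the critical set}

\begin{proof}[Proof of Theorem \ref{expansion}]
We prove the estimate for $n\le n_0$, with $K=3/\beta$. On $N$, the gradient of $\log|g'|$ is at most $C/\dist(\cdot,\Crit)$. By \eqref{shadow}, the points $g^l(x)$ with $l<n$ are at distance at least $\alpha^\varepsilon/2$ from $\Crit$, and
\[
\log\frac{|(f_\theta^n)'(x)|}{|(g^n)'(x)|}=O(n\alpha^{2/3-\varepsilon})=o(1).
\]
So it is enough to estimate $(g^n)'(x)$.

Let $W=\overline{B(x,r)}\cap N$, where $r$ is chosen so that
\[
\max_{0\le l\le n}\diam g^l(W)=\alpha^{2\varepsilon}.
\]
The oscillation of $\log|(g^n)'|$ on $W$ is $O(n\alpha^\varepsilon)=o(1)$. By \eqref{ES}, $\diam W\le C_0\lambda^{-n}$. Applying Lemma \ref{holder} to the set $g^l(W)$ that realizes the maximum, we get $\diam g^n(W)\ge c\alpha^{2\varepsilon/\beta}$. Hence
\[
|(g^n)'(x)|\ge\frac{\diam g^n(W)}{2\diam W}\ge c\,\alpha^{2\varepsilon/\beta}\lambda^n,
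\]
and the theorem follows.
\end{proof}

\section{Non-concentration of orbits}

In this section we prove the following statement.

\begin{proposition}\label{key}
Let $d\ge d_0$ and $0<\varepsilon<1$. For small $\alpha$, every admissible curve $X$ and every $y\in N$,
\[
\Leb\{\theta:\dist(f^m_\theta(X(\theta)),y)\le\alpha^\varepsilon\}\le e^{-\sqrt h}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{spread} assuming Proposition \ref{key}]
The constant curve $x$ is admissible, and $n\ge m$. Condition on the first $n-m$ digits of $\theta$, and apply the proposition to the curve given by \eqref{desc}.
\end{proof}

\subsection{Discs that stay small}
Fix any sequence $(\theta_l)$ and an orbit $x_0,\dots,x_m$. For small $s>0$ and $0\le j\le m$, let $r_j(s)$ be the largest $r$ such that
\[
f_{j,l}(B(x_j,r))\subset B(x_l,s)\quad\text{for all }j\le l\le m .
\]
Clearly
\begin{equation}\label{rbasic}
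r_m(s)=s,\qquad r_j(s)\le s,\qquad r_{j+1}(s)\le L\,r_j(s).
\end{equation}

Let $\Omega_m(s)=B(x_m,s)$. For $j<m$, let $\Omega_j(s)$ be the component of $B(x_j,s)\cap f_j^{-1}(\Omega_{j+1}(s))$ that contains $x_j$. These domains are simply connected by the maximum principle. Moreover
\[
f_j(\Omega_j(s))\subset\Omega_{j+1}(s),\qquad r_j(s)=\dist(x_j,\partial\Omega_j(s)).
\]

\begin{lemma}\label{room}
For every $0<\sigma<1$ there is $0<\eta\le\sigma/4$ such that, for small $\alpha$ and all $j$,
\[
r_j(\alpha^{\sigma/2})\ge\alpha^{-\eta}\,r_j(\alpha^\sigma).
\]
\end{lemma}

\begin{proof}
Put $r=r_j(\alpha^\sigma)$, $b=\lfloor\sigma h/(8\log L)\rfloor$ and $\eta_p=2^{-p}\sigma/4$. We show by induction on $p$ that
\begin{equation}\label{ind}
f_{j,l}(B(x_j,\alpha^{-\eta_p}r))\subset B(x_l,\alpha^{3\sigma/4})\quad\text{for } j\le l\le\min(j+pb,m).
\end{equation}
For $p=0$ this holds because $r\le\alpha^\sigma$.

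Assume \eqref{ind}, and let $l\le\min(j+(p+1)b,m)$. Since $L^b\le\alpha^{-\sigma/8}$, the map $f_{j,l}$ sends $B(x_j,\alpha^{-\eta_p}r)$ into $B(x_l,\alpha^{5\sigma/8})$. By the definition of $r$, it sends $B(x_j,r)$ into $B(x_l,\alpha^\sigma)$. By the three circles theorem, it sends $B(x_j,\alpha^{-\eta_p/2}r)$ into $B(x_l,C\alpha^{13\sigma/16})$. This proves \eqref{ind} for $p+1$.

The ratio $m/b$ is bounded independently of $\alpha$. So we can take $\eta=\eta_p$ for a fixed $p\ge m/b$.
\end{proof}

The next lemma says that no perturbed orbit is trapped at the scale of the perturbation.

\begin{lemma}\label{notrap}
Let $0<\sigma<1$. For small $\alpha$ there is $j\le m$ with $r_j(\alpha^\sigma)\le\alpha$.
\end{lemma}

\begin{proof}
Suppose not. Put $\Omega_j=\Omega_j(\alpha^{\sigma/2})$, and let $\varrho_j$ be its hyperbolic distance. By Lemma \ref{room}, $\dist(x_j,\partial\Omega_j)\ge\alpha^{1-\eta}$ for all $j$.

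By Koebe's theorem, every $z\in\Omega_j$ with $\varrho_j(x_j,z)\le1$ is at distance at least $c\alpha^{1-\eta}$ from $\partial\Omega_j$. So if $z'$ is within $C\alpha$ of such a point $z$, then
\begin{equation}\label{move}
z'\in\Omega_j\quad\text{and}\quad\varrho_j(z,z')\le\alpha^{\eta/2}.
\end{equation}

Let $W=B(x_0,\alpha)\cap N$ and $z\in W$. We claim that for $0\le j\le m$,
\[
g^j(z)\in\Omega_j\quad\text{and}\quad\varrho_j(x_j,g^j(z))\le(j+1)\alpha^{\eta/2}.
\]
Note that the right side is less than $1$. For $j=0$ the claim is \eqref{move}. If it holds for $j$, then by the Schwarz lemma
\[
\varrho_{j+1}\big(x_{j+1},f_j(g^j(z))\big)\le(j+1)\alpha^{\eta/2}.
\]
The point $g^{j+1}(z)$ is within $C\alpha$ of $f_j(g^j(z))$, so \eqref{move} gives the claim for $j+1$.

In particular $g^m(W)\subset B(x_m,\alpha^{\sigma/2})$. Then \eqref{ES} gives
\[
\alpha\le\diam W\le C_0\lambda^{-m}\le C_0\alpha^2,
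\]
which is false for small $\alpha$.
\end{proof}

\subsection{Preimages of a small target}
We use the following simple version of Cartan's estimate.

\begin{lemma}\label{cartan}
Let $\gamma,\eta>0$ and let $\alpha$ be small. Let $G$ be holomorphic on $\{|z|<\alpha^{-\eta}/2\}$, with $|G|\le1$. Assume that $|G(z_0)|\ge\alpha^\gamma$ for some $|z_0|\le2$. Then the set
\[
\{z:|z|\le2h^2,\ |G(z)|\le\alpha^{2\gamma}\}
\]
is covered by at most $3\gamma/\eta$ discs of radius $\alpha^{\eta/4}$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_M$ be the zeros of $G$ in $U=\{|z-z_0|<\alpha^{-\eta/2}\}$, counted with multiplicity. Jensen's formula on $\{|z-z_0|<\alpha^{-\eta}/4\}$ gives $M\log(\alpha^{-\eta/2}/4)\le\gamma h$. So $M\le3\gamma/\eta$.

On $U$ write $G=PH$, where $P$ is the Blaschke product of $U$ with these zeros. The function $-\log|H|$ is harmonic and non-negative, and is at most $\gamma h$ at $z_0$. By Harnack's inequality, $|H(z)|\ge|H(z_0)|/2$ when $|z-z_0|\le3h^2$.

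Suppose also that $|z-z_i|\ge\alpha^{\eta/4}$ for all $i$. Then
\[
\frac{|P(z)|}{|P(z_0)|}\ge\prod_{i=1}^M\frac{|z-z_i|}{2|z_0-z_i|}\ge\Big(\frac{\alpha^{\eta/4}}{8h^2}\Big)^M .
\]
Hence $|G(z)|\ge\alpha^{7\gamma/4}h^{-C}>\alpha^{2\gamma}$.
\end{proof}

For the rest of this section fix $0<\varepsilon<1$. Put
\[
\sigma=\beta\varepsilon/12,\qquad r_j=r_j(\alpha^\sigma),\qquad\kappa=\eta/8,
\]
where $\eta$ is given by Lemma \ref{room}. Note that $\sigma<1/12$ and $\kappa<1/8$.

\begin{lemma}\label{cover}
There is a constant $M$ with the following property. If $\dist(x_m,y)\le\alpha^\varepsilon$, then for every $j\le m$ the set
\[
Z_j=\{z\in B(x_j,h^2r_j):\dist(f_{j,m}(z),y)\le\alpha^\varepsilon\}
\]
is covered by at most $M$ discs of radius $2\alpha^{2\kappa}r_j$.
\end{lemma}

\begin{proof}
By Lemma \ref{room}, for $j\le l\le m$ the map $f_{j,l}$ is holomorphic on $B(x_j,\alpha^{-\eta}r_j)$ and takes values in $B(x_l,\alpha^{\sigma/2})$. So we can apply Lemma \ref{cartan} to these maps, after rescaling by $r_j$.

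By the maximality of $r_j$, there are $l\in[j,m]$ and a point of $\overline{B(x_j,r_j)}$ whose image under $f_{j,l}$ is at distance $\alpha^\sigma$ from $x_l$. Let $W=\overline{B(x_j,r_j)}\cap N$. We claim that $\diam f_{j,l}(W)\ge\alpha^{2\sigma}$. In case (C) this is clear. In case (R), apply Lemma \ref{cartan} to $f_{j,l}-x_l$ with $\gamma=\sigma$. The set $W$ contains a segment of length $r_j$, which cannot be covered by a bounded number of discs of radius $\alpha^{\eta/4}r_j$. So $|f_{j,l}-x_l|>\alpha^{2\sigma}$ somewhere on $W$, and the claim follows.

Since $2\sigma<\beta/4$, Lemma \ref{nocollapse} gives $\diam f_{j,m}(W)\ge\alpha^{4\sigma/\beta}$. Let $G$ be $f_{j,m}$ read in the chart centered at $y$, and let $\gamma=5\sigma/\beta$. Then $|G|\ge\alpha^\gamma$ at some point of $W$. As $2\gamma=5\varepsilon/6<\varepsilon$, we have $|G|\le\alpha^{2\gamma}$ on $Z_j$. Now apply Lemma \ref{cartan} to $G$.
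\end{proof}

\subsection{A window of linear growth}
By Lemma \ref{notrap} there is a largest index $i$ with $r_i\le\alpha$. Since $r_m=\alpha^\sigma$, there is a smallest index $j>i$ with $r_j\ge\alpha^{1-\kappa}$. We call $(i,j)$ the \emph{window} of the orbit. By \eqref{rbasic},
\begin{equation}\label{window}
\alpha/L\le r_l\le L\alpha^{1-\kappa}\qquad(i\le l\le j).
\end{equation}
Put $u_l=|f_{l,j}'(x_l)|$ for $i\le l\le j$. Then $u_j=1$ and $u_l\le Lu_{l+1}$.

\begin{lemma}\label{linear}
In the window the following hold.
\begin{enumerate}
\item[(a)] $|f_{l,l'}'(x_l)|\le C\alpha^{-\kappa}$ for $i\le l\le l'\le j$.
\item[(b)] For $i\le l<j$, every $\theta\in\T$, and all $z,z'\in B(x_l,\alpha^{1/2})$,
\[
\dist(f_\theta(z),f_\theta(z'))=(1+O(\alpha^{1/4}))\,|f_l'(x_l)|\,\dist(z,z').
\]
\item[(c)] $u_i\ge\alpha^{-\kappa}/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f_{l,l'}$ sends $B(x_l,r_l)$ into the simply connected domain $\Omega_{l'}(\alpha^\sigma)$. By the Schwarz lemma and Koebe's theorem, $|f_{l,l'}'(x_l)|\le Cr_{l'}/r_l$. With \eqref{window} this gives (a).

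Since $2r_l<\alpha^\sigma$, the maximality of $r_l$ shows that $f_l(B(x_l,2r_l))$ is not contained in $B(x_{l+1},r_{l+1})$. So $r_{l+1}\le2r_l(|f_l'(x_l)|+Cr_l)$. By \eqref{window},
\[
|f_l'(x_l)|\ge c\alpha^\kappa-C\alpha^{1-\kappa}\ge\alpha^{1/4}.
\]
On $B(x_l,\alpha^{1/2})$ the derivative of any $f_\theta$ differs from $f_l'(x_l)$ by $O(\alpha^{1/2})$. This gives (b).

Note that a product of at most $m$ factors $1+O(\alpha^{1/4})$ is $1+o(1)$. By (a), (b) and induction on $l\in[i,j]$, the set $f_{i,l}(B(x_i,2r_i))$ lies in the disc about $x_l$ of radius
\[
3r_i|f_{i,l}'(x_i)|\le C\alpha^{1-\kappa}<\alpha^{1/2}<\alpha^\sigma .
\]
If $4r_iu_i<r_j$, the last of these sets lies in $B(x_j,r_j)$. This contradicts the maximality of $r_i$. Hence $u_i\ge r_j/(4r_i)\ge\alpha^{-\kappa}/4$.
\end{proof}

\subsection{Counting inverse branches}

\begin{proof}[Proof of Proposition \ref{key}]
Each $\theta$ determines an orbit $f^l_\theta(X(\theta))$, $0\le l\le m$, and hence a window. Let $E_{i,j}$ be the set of $\theta$ for which the window is $(i,j)$ and the orbit ends within $\alpha^\varepsilon$ of $y$. Put
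\[
T=\lfloor\kappa h/(4\log h)\rfloor .
\]
We will show that $\Leb(E_{i,j})\le M(1-1/d)^T$. There are at most $(m+1)^2$ windows, so this proves the proposition for small $\alpha$.

Fix the digits $k_0,\dots,k_{i-1}$ and the point $\theta_j$. Then $\theta$ is determined by the word $w=k_i\dots k_{j-1}$, which is uniformly distributed. Denote the corresponding orbit by $x_l(w)$. The maps at times $l\ge j$ do not depend on $w$.

We may assume that some word gives a point of $E_{i,j}$. We take its orbit as the reference orbit $(x_l)$, with the associated $f_l$, $r_l$, $u_l$ and $Z_j$. It suffices to bound by $M(1-1/d)^T$ the proportion of all words $w$ with $\dist(x_m(w),y)\le\alpha^\varepsilon$.

\medskip
{\bf Step 1. All orbits stay in the linear range.} By \eqref{desc}, the points $x_i(w)$ lie on one admissible curve, so $\dist(x_i(w),x_i)\le A\alpha$. Any two maps $f_\theta$ differ by at most $C\alpha$. By Lemma \ref{linear}(a), (b) and induction on $l\in[i,j]$,
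\[
\dist(x_l(w),x_l)\le C\alpha\sum_{p=i}^l|f_{p,l}'(x_p)|\le Cm\alpha^{1-\kappa}<h^2\alpha^{1-\kappa}<\alpha^{1/2}.
\]
In particular $x_j(w)\in B(x_j,h^2r_j)$. So if $\dist(x_m(w),y)\le\alpha^\varepsilon$, then $x_j(w)\in Z_j$.

By Lemma \ref{cover} and \eqref{window}, $Z_j$ is covered by $M$ discs of radius $2L\alpha^{1+\kappa}\le\alpha$. Fix a disc $B$ of radius $\alpha$. It remains to show that the proportion of words with $x_j(w)\in B$ is at most $(1-1/d)^T$.

\medskip
{\bf Step 2. Choice of times.} For $0\le t<T$, let $l_t+1$ be the largest $l\le j$ with $u_l\ge h^{3(T-t)}$. We have
\[
u_{i+1}\ge\frac{\alpha^{-\kappa}}{4L}\ge\alpha^{-3\kappa/4}\ge h^{3T},
\]
so $l_t$ is defined and $l_t\ge i$. Put $l_T=j$.

Since $u_l\le Lu_{l+1}$ and $u_j=1$, we have $u_l\le L^2h^{3(T-t-1)}$ for all $l\ge l_{t+1}$. Therefore $l_t<l_{t+1}$, and
\begin{equation}\label{gap}
u_{l_t+1}\ge h^2\max_{l_{t+1}\le l\le j}u_l\ge h^2 .
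\end{equation}

\medskip
{\bf Step 3. Separation.} Fix $t<T$ and all digits before position $l_t$. They determine an admissible curve at time $l_t$. Let $k,k'$ be the digits given by Lemma \ref{curves}(c) for this curve.

Let $w,w'$ be two words with this beginning. Assume that they have the digits $k$ and $k'$ at position $l_t$, and that they agree at the positions strictly between $l_t$ and $l_{t+1}$. We claim that
\begin{equation}\label{sep}
\dist(x_j(w),x_j(w'))>2\alpha .
\end{equation}

Let $w''$ be obtained from $w$ by changing the digit at position $l_t$ to $k'$. The words $w$ and $w''$ have the same $\theta_l$ for all $l>l_t$. So at time $l_t+1$ their orbits are at least $\omega\alpha$ apart, and from then on they are moved by the same maps. By Step 1 and Lemma \ref{linear}(b),
\[
\dist(x_j(w),x_j(w''))\ge\tfrac12\omega\alpha\,u_{l_t+1}.
\]
The words $w''$ and $w'$ agree before position $l_{t+1}$. So at time $l_{t+1}$ their orbits lie on the same admissible curve, and are at most $A\alpha$ apart. As in Step 1, and then by \eqref{gap},
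\[
\dist(x_j(w''),x_j(w'))\le C\alpha\sum_{l=l_{t+1}}^{j}u_l\le\frac{C\alpha}{h}\,u_{l_t+1}.
\]
Since $u_{l_t+1}\ge h^2$, these two estimates give \eqref{sep}.

\medskip
{\bf Step 4. Conclusion.} Call a choice of the digits at the positions in $[i,l_t)$ \emph{alive} if it extends to a word $w$ with $x_j(w)\in B$. Let $\pi_t$ be the proportion of alive choices.

Fix such a choice, and fix the digits at the positions strictly between $l_t$ and $l_{t+1}$. By \eqref{sep}, the digits $k$ and $k'$ at position $l_t$ cannot both give an alive choice at level $t+1$. Hence $\pi_{t+1}\le(1-1/d)\pi_t$. So $\pi_T\le(1-1/d)^T$, as required.
\end{proof}

\section{Positive Lyapunov exponents}

\subsection{Slow approach to the critical set}
Fix $0<\varepsilon<1/4$ and $x\in N\setminus\Crit$. Put
\[
\rho_l(\theta)=\dist(f^l_\theta(x),\Crit),\qquad R_0=\lceil\varepsilon h\rceil+1 .
\]
Then $\alpha^{2\varepsilon}\le e^{-R_0}\le\alpha^\varepsilon/2$.

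\begin{lemma}\label{slow}
For small $\alpha$ there are numbers $\Delta(R)$, $R\ge R_0$, independent of $x$, such that $\Delta(R_0)\le Che^{-\sqrt h}$ and $\Delta(R)\to0$ as $R\to\infty$, with the following properties. For almost every $\theta$ and every integer $R\ge R_0$,
\begin{equation}\label{sr}
\limsup_{n\to\infty}\frac1n\sum_{l<n,\ \rho_l\le e^{-R}}\log\frac1{\rho_l}\le\Delta(R).
\end{equation}
Moreover, for almost every $\theta$ and all large $n$,
\begin{equation}\label{floor}
\min_{l<n}\rho_l>e^{-(\log n)^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{desc} and Lemma \ref{curves}(b), $\Leb\{\rho_l\le s\}\le C(s/\alpha)^{1/2}$ for $l\ge1$. So almost surely no $\rho_l$ vanishes, and \eqref{floor} follows from the Borel--Cantelli lemma.

Let $\mathcal F_l$ be the $\sigma$-algebra generated by the first $l$ digits. For $R\ge R_0$, let $H_{l,R}$ be the union of the atoms of $\mathcal F_{l+R}$ that meet $\{\rho_l\le e^{-R}\}$. By \eqref{desc}, $\rho_l$ varies by at most $A\alpha d^{-R}\le e^{-R}$ on such an atom. So $\rho_l\le2e^{-R}\le\alpha^\varepsilon$ on $H_{l,R}$. By Proposition \ref{key} and Lemma \ref{curves}(b), for $l\ge m$,
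\[
\Leb(H_{l,R}\mid\mathcal F_{l-m})\le p_R:=C\min\big(e^{-\sqrt h},\ e^{-(R-h)/2}\big).
\]

Split the times $l$ into residue classes modulo $q=m+R$. The set $H_{l,R}$ belongs to $\mathcal F_{(l+q)-m}$, so the Azuma--Hoeffding inequality applies in each class. For $n\ge q$ it gives
\[
\Leb\big\{\theta:\#\{m\le l<n:\theta\in H_{l,R}\}>p_Rn+n^{3/4}\big\}\le q\,e^{-c\sqrt n/q}.
\]
The right side is summable over all pairs $(n,R)$ with $R_0\le R\le(\log n)^2$. So for almost every $\theta$, all large $n$ and all these $R$,
\[
\#\{l<n:\rho_l\le e^{-R}\}\le p_Rn+n^{3/4}+m .
\]
For larger $R$ the left side is zero, by \eqref{floor}.

If $\rho\le e^{-R}$, then $\log(1/\rho)\le R+1+\#\{R'>R:\rho\le e^{-R'}\}$. Thus \eqref{sr} holds with
\[
\Delta(R)=(R+1)p_R+\sum_{R'>R}p_{R'}.
\]
This tends to $0$ as $R\to\infty$. Splitting the sum at $R'=3h$ gives $\Delta(R_0)\le Che^{-\sqrt h}$.
\end{proof}

\subsection{Proofs of the main results}

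\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta$ satisfy \eqref{sr} and \eqref{floor}. Divide the time interval $[0,n)$ into blocks of length $n_0$ and a shorter remainder. Call a block \emph{good} if $\rho_l>e^{-R_0}$ throughout it, and \emph{bad} otherwise.

Theorem \ref{expansion} was proved for all lengths up to $n_0$, and we apply it with $2\varepsilon$. It shows that a good block contributes at least $n_0\log\lambda-2K\varepsilon h$ to $\log|(f^n_\theta)'(x)|$.

A single step contributes at least $-C(1+\log^+(1/\rho_l))$. So a bad block contributes at least
\[
-Cn_0h-C\sum\log(1/\rho_l),
\]
where the sum is over the times in the block with $\rho_l\le e^{-R_0}$. By \eqref{sr} there are at most $(\Delta(R_0)+o(1))n$ bad blocks. By \eqref{floor} the remainder contributes at least $-o(n)$. Since $h/n_0\le5\log L$, we obtain
\[
\liminf_{n\to\infty}\frac1n\log|(f^n_\theta)'(x)|\ge\log\lambda-10K\varepsilon\log L-Ch^3e^{-\sqrt h}.
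\]
Choose first $\varepsilon$ and then $\alpha$ small. The right side is then larger than $\chi$, and (1) follows by Fubini's theorem.

The matrix $DF$ is triangular. Its diagonal entries are $d$ and $f_\theta'(x)$, with $|f_\theta'(x)|\le d$, and its remaining entry is $O(\alpha)$. So $\|DF^{-1}\|\le(1+C\alpha)/|f_\theta'(x)|$. By (1), for small $\alpha$ and almost every $(\theta,x)$,
\begin{equation}\label{NUE}
\limsup_{n\to\infty}\frac1n\sum_{l<n}\log\|DF(F^l(\theta,x))^{-1}\|\le-\chi/2 .
\end{equation}

We now use \cite[Theorem C and Corollary D]{ABV}. It concerns a $C^2$ map of a compact manifold whose critical set is non-degenerate, meaning that the derivative and the Lipschitz constants of $\log\|DF^{-1}\|$ and $\log|\det DF|$ are controlled by powers of the distance to that set. It has two hypotheses on a set $H$ of positive measure: the uniform bound \eqref{NUE}, and slow approach to the critical set, that is \eqref{sr} with $\Delta(R)\to0$. The conclusion is that, up to a null set, $H$ is contained in the basins of finitely many ergodic acips.

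The critical set of $F$ is $\T\times\Crit$. It is non-degenerate because $g'$ has finitely many zeros, each of finite order. If $N$ is an interval, we first extend $g$ and $\Phi$ smoothly to a circle containing $N$, without creating flat critical points. This does not affect the orbits in $\T\times N$.

So the first assertion of (2) follows from \eqref{NUE} and Lemma \ref{slow}. By absolute continuity, \eqref{NUE} holds almost everywhere for each of these measures. Hence all their exponents are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
By the main theorem of \cite{PRS}, a rational map is TCE if and only if there are $r>0$ and $\lambda>1$ such that every component of $g^{-n}(B(x,r))$, with $x$ in the Julia set, has diameter at most $\lambda^{-n}$. When the Julia set is $\Ch$, this gives \eqref{ES}.

For the coupling \eqref{rot}, $v(\theta,y)=e^{2\pi i\theta}+e^{-2\pi i\theta}y^2$. Its first two derivatives in $\theta$ do not vanish together, and the same holds in the coordinate $1/y$. So Theorem \ref{main} applies.

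A Latt\`es map is a finite quotient of an affine map of a torus with expansion factor $\sqrt{\deg g}$. Lifting small discs to the torus shows that \eqref{ES} holds with $\lambda=\sqrt{\deg g}$. This gives the lower bound for the exponents. On the other hand, for each $\theta$ the mean of $|(f^n_\theta)'|^2$ over the sphere is $(\deg g)^n$. By Markov's inequality and the Borel--Cantelli lemma, the upper fiber exponent is at most $\frac12\log\deg g$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
(1) Let $I=g^p(N)$ be the given interval. By \cite[Corollary A]{RL}, a topologically exact smooth interval map with non-flat critical points has an exponentially mixing acip if and only if it has exponential shrinking of components. So \eqref{ES} holds for intervals in $I$. Since $g^p$ is analytic and non-constant, there is $\ell$ such that $\diam W\le C(\diam g^p(W))^{1/\ell}$ for all intervals $W\subset N$. Hence \eqref{ES} holds on $N$, with a smaller rate.

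(2) Let $g(x)=a-x^2$ and $N=[-b,b]$, where $a<b<(1+\sqrt{1+4a})/2$. Then $g(N)\subset\operatorname{int}N$, and $|g'|<4$ on $N$. A Collet--Eckmann polynomial has exponential shrinking on its Julia set \cite{GrS,PRS}. In our case it has no bounded Fatou component, so the Julia set contains $N$. This gives \eqref{ES}.

It remains to check Lemma \ref{curves} for $d\ge16$. We use \eqref{child} with $v=\sin2\pi\theta$ and $A=0.55$, so that the terms containing $X'$ and $X''$ are at most $2.2\alpha$.

Part (a) holds because $(2\pi+2.2)/16<A$ and $(4\pi^2+2.2)/16^2<A$. On an interval of length $1/d$, one of $|\cos2\pi\theta|$ and $|\sin2\pi\theta|$ is at least $1/2$ throughout. As $\pi>2.2$, this gives (b). For (c), take $k=\lfloor d/4\rfloor$ and $k'=\lfloor3d/4\rfloor$. The two values of $\sin2\pi\theta$ differ by at least $2\cos(\pi/8)>1.8$. The two values of $\theta$ differ by at most $9/16$, so the two values of $g(X(\theta))$ differ by less than $1.3\alpha$. Thus (c) holds with $\omega=1/2$.
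\end{proof}

\section{Fibers of higher dimension}

Condition \eqref{ES} makes sense for holomorphic endomorphisms of $\mathbb P^k$. The following question seems natural.

\begin{problem}\label{higher}
Let $g$ be an endomorphism of $\mathbb P^k$, $k\ge2$, which satisfies \eqref{ES}. Force it weakly by an expanding circle map, through a family of automorphisms that moves every point in all directions. Are all Lyapunov exponents positive almost everywhere?
\end{problem}

Our proof does not answer it. The three circles argument of Lemma \ref{room} works in any dimension. But the radius $r_j$ only measures the shortest axis of $\Omega_j$, so it only detects growth in one direction. In dimension one this is enough to move most points away from the finite set $\Crit$. When $k\ge2$ the critical set is a hypersurface, and a set of large diameter can lie inside it. To solve Problem \ref{higher} along these lines one would need a version of Lemma \ref{notrap} for the directions transverse to that hypersurface.

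\end{document}
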